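\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A sharp threshold and uniqueness for thin vortex rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the desingularization of a circular filament by steady vortex rings in $\R^3$ with given vorticity function $f$, circulation $\kappa$ and speed $\frac W2\log\lambda$, as the vortex strength $\lambda$ tends to infinity. Neither monotonicity nor a growth condition is imposed on $f$. We find a number $M^*\in(0,\infty]$, depending only on $f$, such that rings with the usual asymptotics exist if $\kappa^2<8\pi^2WM^*$ and do not exist if $\kappa^2>8\pi^2WM^*$. For nondecreasing $f$ they exist for all $\kappa$ and $W$ exactly when $\int_0^sf/f(s)$ is unbounded. We also count the rings of moderate amplitude, without any assumption on the geometry of their cores. The desingularization is unique when $f$ is log-concave, in particular for every power $s_+^p$ with $p\ge0$, but it is not unique in general.
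\end{abstract}

\maketitle

\section{Introduction}

A steady flow of an ideal fluid of unit density in $\R^3$ has a velocity $\mathbf v$ and a pressure $P$ satisfying
\[
(\mathbf v\cdot\nabla)\mathbf v=-\nabla P,\qquad \nabla\cdot\mathbf v=0 .
\]
We consider axisymmetric flows without swirl. In cylindrical coordinates such a flow is given by a Stokes stream function $\Psi$ on $\Pi=\{(r,z)\mid r>0\}$:
\[
\mathbf v=\frac1r\big(-\Psi_z\mathbf e_r+\Psi_r\mathbf e_z\big),\qquad
\nabla\times\mathbf v=r\,\mathcal L\Psi\,\mathbf e_\theta,\qquad
\mathcal L\Psi:=-\frac1r\dv\Big(\frac1r\nabla\Psi\Big).
\]
The Euler equations hold whenever $\mathcal L\Psi$ is a function of $\Psi$. A vortex ring, seen from the frame that travels with it, is thus described by the problem (see \cite{FB})
\[
(\mathscr P)\qquad
\begin{cases}
\mathcal L\Psi=\lambda f(\Psi)&\text{in }\Pi,\\
\Psi(0,z)=-\mu\le0,\\
\Psi_r/r\to-\W,\quad \Psi_z/r\to0&\text{as }r^2+z^2\to\infty .
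\end{cases}
\]
The vorticity function $f$ vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$, so the cross-section of the ring is $A=\{\Psi>0\}$. The constants $\lambda$, $\W$ and $\mu$ are the vortex strength, the speed and the flux constant.

The subject goes back to Helmholtz and Kelvin; see \cite{Lamb}. Fraenkel \cite{Fr} constructed rings of small cross-section, with fairly general distributions of vorticity across the core, from planar circular vortices. Variational existence theories were developed by Fraenkel and Berger \cite{FB}, Ni \cite{Ni} and Ambrosetti and Struwe \cite{AS}. The concentration of solutions on a filament is called nonlinear desingularization \cite{BF}. It was obtained for the Heaviside function by Friedman and Turkington \cite{FT} and by Cao, Wan and Zhan \cite{CWZ}, and for $f(s)=s_+^p$, $p>1$, by de Valeriola and Van Schaftingen \cite{DV}. Abe and Woo \cite{AW} recently studied a different concentration regime, in which the exponent tends to infinity.

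Our starting point is the theorem of Cao, Wan, Wang and Zhan \cite{CWWZ}; see \cite{CZ} for flows with swirl. They desingularize the filament for every circulation $\kappa$ and every speed $\frac W2\log\lambda$, under three assumptions:
\begin{itemize}
\item[$(\mathrm f_1)$] $f$ is locally H\"older continuous and strictly increasing on $(0,\infty)$;
\item[$(\mathrm f_2)$] $\int_0^s(f-f(0^+))\le\delta_0\,s\,(f(s)-f(0^+))$ for all $s>0$, with $\delta_0<1$;
\item[$(\mathrm f_3)$] $f(s)e^{-\tau s}\to0$ as $s\to\infty$, for every $\tau>0$.
\end{itemize}
Our first purpose is to find what is really needed for their conclusion. Monotonicity and $(\mathrm f_2)$ can be dropped. The growth condition cannot simply be dropped, and we replace it by a sharp bound on $\kappa^2/W$.

Our second purpose is to count the solutions. Cao, Qin, Yu, Zhan and Zou \cite{CQYZZ} proved uniqueness for the Heaviside function and indicated that powers can be treated similarly. They conjectured uniqueness for general vorticity distributions under a nondegeneracy condition on the limiting profile. Cao, Lai, Qin, Zhan and Zou \cite{CLQZZ} proved uniqueness for $s_+^p$ with $p\ge2$. Both papers assume that the core has diameter $O(\lambda^{-1/2})$ and stays away from the axis. For the Heaviside function, Qin and Zhan \cite{QZ} proved uniqueness at large prescribed flux with no such assumption. We treat general $f$, assuming only that $\max\Psi$ stays in a compact subset of $(0,\infty)$. We identify the nondegeneracy condition and verify it for all log-concave $f$.

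Section 2 contains the statements and Section 3 the proofs.

\section{Main results}

We write $x=(r,z)$, $dx=dr\,dz$ and $F(s)=\int_0^sf$. The Lebesgue measure of $E\subset\R^2$ is $|E|$, and $B_\delta(x)$ is an open disc, centred at $0$ if $x$ is omitted. The positive constants $c,C$ do not depend on $\lambda$. Our standing assumption is
\begin{itemize}
\item[(f)] $f=0$ on $(-\infty,0]$; $f$ is positive and locally H\"older continuous on $(0,\infty)$ and bounded on $(0,1)$; and $F(s)/f(s)\to0$ as $s\to0^+$.
\end{itemize}
The last requirement is automatic if $f$ is nondecreasing near $0$ or if $f(0^+)>0$.

The Green function of $\mathcal L$ is
\[
K(x,x')=\sqrt{rr'}\,\Phi(\sigma),\qquad \sigma=\frac{|x-x'|^2}{rr'},\qquad
\Phi(\sigma)=\frac1{2\pi}\int_0^\pi\frac{\cos\theta\,d\theta}{\sqrt{\sigma+2-2\cos\theta}} .
\]
We use the integral form of $(\mathscr P)$. A \emph{ring} is a function $\Psi\in C(\overline\Pi)$ such that $A=\{\Psi>0\}$ is bounded and nonempty and
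\begin{equation}\label{ring}
\Psi=\psi-\frac{\W}2r^2-\mu,\qquad \psi(x)=\int_\Pi K(x,x')\,d\omega(x'),\qquad d\omega=\lambda rf(\Psi)\,dx,
\end{equation}
with $\W>0$ and $\mu\ge0$. It is a classical solution of $(\mathscr P)$, of class $C^1(\Pi)\cap C^2(\Pi\setminus\partial A)$. Given $\kappa,W>0$, we call it a \emph{$(\kappa,W)$-ring} if $\omega(\Pi)=\kappa$ and $\W=\frac W2\log\lambda$. We put
\[
r_*=\frac{\kappa}{4\pi W},\qquad m_*=\frac{\kappa r_*}{2\pi}=\frac{\kappa^2}{8\pi^2W}.
\]

For $a>0$ let $U_a$ be the radial solution of $-\Delta U=f(U)$ in $\R^2$ with $U(0)=a$, and let $R(a)$ be the radius at which it vanishes. Define
\[
M(a)=\frac1{2\pi}\int_{\R^2}f(U_a),\qquad M^*=\sup_{a>0}M(a),\qquad
\mathcal E(a)=\frac1{2\pi M(a)^2}\int_{B_{R(a)}}|\nabla U_a|^2 .
\]
We shall see that $U_a$ is well defined, that $M$ is of class $C^1$, and that $M(0^+)=0$.

\begin{theorem}\label{thm1}
Suppose that $f$ satisfies {\rm(f)}, and let $\kappa,W>0$.

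{\rm(a)} If $\kappa^2<8\pi^2WM^*$, then for all large $\lambda$ there is a $(\kappa,W)$-ring $\Psi^\lambda$ such that, as $\lambda\to\infty$,
\begin{itemize}
\item[(i)] $\mu^\lambda=\dfrac{3\kappa^2}{64\pi^2W}\log\lambda+O(1)$;
\item[(ii)] $\diam A^\lambda=O(\lambda^{-1/2})$ and $\dist\big(A^\lambda,(r_*,0)\big)\to0$.
\end{itemize}

{\rm(b)} If $\kappa^2>8\pi^2WM^*$, then no sequence of $(\kappa,W)$-rings with $\lambda\to\infty$ satisfies {\rm(i)} and {\rm(ii)}.
\end{theorem}

The conclusion of (a) is that of \cite[Theorem 2.1]{CWWZ}. No bound on $\Psi$ is assumed in (b).

\begin{corollary}\label{cor1}
Suppose that $f$ satisfies {\rm(f)}. Then $M^*=\infty$ unless $F(s)\ge e^{\tau s}$ for some $\tau>0$ and all large $s$. In particular $(\mathrm f_3)$ alone implies $M^*=\infty$. If $f$ is nondecreasing, then
\[
\tfrac12\sup F/f\le M^*\le4\sup F/f,
\]
so the conclusion of Theorem \ref{thm1}{\rm(a)} holds for all $\kappa,W>0$ if and only if $F/f$ is unbounded.
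\end{corollary}

\begin{theorem}\label{thm2}
Suppose that $f$ satisfies {\rm(f)}. Let $\kappa,W>0$, let $I\subset(0,\infty)$ be a compact interval, and let $\mathcal S_\lambda$ be the set of $(\kappa,W)$-rings with $\max\Psi\in I$, modulo translations in $z$. The following hold for large $\lambda$, with estimates uniform in $\mathcal S_\lambda$.

{\rm(a)} Every element of $\mathcal S_\lambda$ has a translate that is even in $z$ and satisfies {\rm(i)} and {\rm(ii)}. Its cross-section is bounded by one $C^1$ curve. If $a=\max\Psi$, $\pi d^2=|A|$ and $(r_0,z_0)\in A$, then
\begin{gather}
M(a)=m_*+O(1/\log\lambda),\qquad r_0=r_*+O(1/\log\lambda),\notag\\
\W=\frac{\kappa}{4\pi r_0}\Big(\log\frac{8r_0}d-\frac12+\mathcal E(a)\Big)+O(\lambda^{-1/2}\log\lambda).\label{KH}
\end{gather}

{\rm(b)} Suppose that every root of $M(a)=m_*$ in $I$ is interior to $I$ and satisfies $M'(a)\ne0$. Then the number of elements of $\mathcal S_\lambda$ equals the number of these roots.
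\end{theorem}

By Sard's theorem, the condition on $M'$ holds for almost every value of $\kappa^2/W$. The next corollary shows that it often holds for every value.

\begin{corollary}\label{cor2}
Let $f$ vanish on $(-\infty,0]$ and be positive and log-concave on $(0,\infty)$. Then $M'>0$. A family of $(\kappa,W)$-rings satisfying {\rm(i)} and {\rm(ii)} exists if and only if $\kappa^2<8\pi^2WM^*$, and any two such families coincide for large $\lambda$ up to translations in $z$. If $(\mathrm f_3)$ holds, uniqueness also holds among all families of $(\kappa,W)$-rings with $\diam A=O(\lambda^{-1/2})$ and $c\le r\le C$ on $A$.
\end{corollary}

\begin{remark}
Corollary \ref{cor2} covers the Heaviside function, all powers $s_+^p$, and $\tanh s$, $\log(1+s)$, $se^{-s}$ and $e^s$ on $s>0$. For $e^s$ we have $U_a(y)=a-2\log(1+e^a|y|^2/8)$ in $B_{R(a)}$ and $M(a)=4(1-e^{-a/2})$. The filament can then be desingularized exactly when $\kappa^2<32\pi^2W$. Formula \eqref{KH} is the Kelvin--Hicks formula with the core correction of Fraenkel \cite{Fr} and Saffman \cite{Sa}. For the Heaviside function $\mathcal E=1/4$.
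\end{remark}

\begin{remark}
Uniqueness can fail under $(\mathrm f_1)$--$(\mathrm f_3)$, and both existence and nonexistence occur when $\kappa^2=8\pi^2WM^*$; see Remark \ref{examples}. We do not exclude further solutions that violate (i) or (ii) and whose amplitude $\max\Psi$ tends to $0$ or $\infty$. Stability is not discussed.
\end{remark}

The method is not variational. Like Fraenkel \cite{Fr} and, in the plane, Long, Wang and Zeng \cite{LWZ}, we perturb radial solutions. We prescribe the position and the amplitude of the ring and regard $\W$ and $\mu$ as multipliers. The linearized problem is then invertible at every $U_a$, and prescribing $\kappa$ and $W$ leaves one scalar equation. Since $f$ is only H\"older continuous and may jump, $f'(u)$ has to be treated as a distribution. For the converse statements we combine a Pohozaev identity with the isoperimetric inequality, an idea of Lions \cite{Li} and of Chen and Li \cite{CL}, and we use a concentration estimate in the manner of Turkington \cite{Tu}. Families with unbounded amplitude may lead to singular radial solutions, which we compare with the regular ones.

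\section{Proofs}

Throughout this section $f$ satisfies (f). The standard elliptic estimates that we use can be found in \cite{GT}.

\subsection{The radial problem}

We begin with a classical fact.

\begin{lemma}\label{perron}
Let $\dot{\mathbf w}=\mathsf A(t)\mathbf w$ in $\mathbb C^2$ for $t<t_0$. Suppose that $\mathsf A(t)\to\mathsf A_\infty$ as $t\to-\infty$, where $\mathsf A_\infty$ has the double eigenvalue $-1$. If $\mathbf w=O(e^{-\beta t})$ as $t\to-\infty$ for some $\beta<1$, then $\mathbf w\equiv0$.
\end{lemma}

\begin{proof}
Choose a norm in which $\|\mathsf A_\infty+\Id\|<(1-\beta)/2$. For $t<t_1$, with $t_1$ sufficiently negative, Gronwall's inequality gives $|e^{t_1}\mathbf w(t_1)|\le|e^t\mathbf w(t)|\,e^{(1-\beta)(t_1-t)/2}$. Let $t\to-\infty$.
\end{proof}

Let $U(\rho)$ be a radial solution with $U(0)=a$. Then $-\rho U'=\int_0^\rho f(U(t))\,t\,dt$ is positive and nondecreasing. Hence $U$ decreases strictly, vanishes at some $R$, and equals $-M\log(\rho/R)$ for $\rho\ge R$. At the point where $U(\rho)=s$ put $v(s)=\rho^2$ and $m(s)=-\rho U'(\rho)$. Then $m(0)=M$ and
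\begin{equation}\label{prof}
v'=-\frac{2v}m,\qquad m(s)^2=2\int_s^afv\quad(0\le s<a),\qquad v(a^-)=0 .
\end{equation}
We call a positive solution of \eqref{prof} a \emph{profile of height $a$}, and we allow $a=\infty$. If $a<\infty$, the inverse function of $\sqrt v$ is a radial solution with $U(0)=a$.

\begin{lemma}\label{radial}
For each $a>0$ the solution $U_a$ exists and is unique, and it depends continuously on $a$ in $C^1_{\rm loc}$. For $0<s<a$,
\begin{equation}\label{Mb}
(a-s)\Big(\frac{F(s)}{F(a)-F(s)}\Big)^{1/2}\le M(a)\le4\sup_{(0,a]}\frac Ff .
\end{equation}
In particular $M(0^+)=0$.
\end{lemma}

\begin{proof}
Existence follows from Peano's argument for $U(\rho)=a-\int_0^\rho t\log(\rho/t)f(U(t))\,dt$. Put $h=a-s$. Since $f$ is continuous and positive at $a$, every profile of height $a$ satisfies
\begin{equation}\label{top}
m=2h(1+o(1)),\qquad fv=4h(1+o(1))\qquad\text{as }h\to0 .
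\end{equation}
For two such profiles, $\xi=\log(v_1/v_2)$ and $\eta=(m_1^2-m_2^2)/(4h^2)$ tend to zero. In the variable $t=\log h$ they solve a linear system
\[
\dot\xi=-\big(\tfrac12+o(1)\big)\eta,\qquad\dot\eta=(2+o(1))\xi-2\eta ,
\]
so they vanish by Lemma \ref{perron}. Continuous dependence follows from uniqueness and the Arzel\`a--Ascoli theorem.

By \eqref{prof}, $M=\int_0^afv/m$ and $M^2=-2\int_0^aFv'=4\int_0^aFv/m$. This gives the upper bound. Next, $m^2\le2v\,(F(a)-F)$, so $|U'|^2\le2(F(a)-F(s))$ where $U\ge s$. Thus $2v(s)\ge(a-s)^2/(F(a)-F(s))$, and the lower bound follows from $M^2\ge2F(s)v(s)$.
\end{proof}

Singular solutions do not carry more mass than regular ones.

\begin{lemma}\label{singular}
Every profile $(v,m)$ of infinite height satisfies $m(0)\le M^*$.
\end{lemma}

\begin{proof}
Suppose that $M^*<m(0)$. Let $(v_a,m_a)$ be the profile of height $a<\infty$, and put $\xi_a=\log(v_a/v)$. We claim that $m_a<m$ on $[0,a]$ for every $a$. This holds for small $a$, because $m_a\le M^*$, and it is an open condition. To see that it is closed, suppose that $m_a\le m$ on $[0,a]$. Then $\xi_a'=2/m-2/m_a\le0$. Since
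\[
(m_a^2-m^2)'=2fv\,(1-e^{\xi_a}),
\]
the function $m_a^2-m^2$ is first nonincreasing and then nondecreasing. Its maximum is attained at $0$ or at $a$, where it is negative. This proves the claim, and shows that every $\xi_a$ is decreasing.

Fix $s_0,\delta>0$, and suppose that $a>s_0$ and $\xi_a(s_0)\le-\delta$. For $s_0\le s<a$ we have $m_a(s)^2=2\int_s^afve^{\xi_a}\le e^{\xi_a(s)}m(s)^2$. Therefore
\[
-\xi_a'\ge\frac2{m(0)}\big(e^{-\xi_a/2}-1\big),\qquad\text{whence}\qquad
a-s_0\le\frac{m(0)}2\int_\delta^\infty\frac{dt}{e^{t/2}-1}.
\]
So for large $a$ we have $\xi_a>-\delta$ on $[0,s_0]$, and $M(a)^2\ge2e^{-\delta}\int_0^{s_0}fv$. Letting $s_0\to\infty$ and $\delta\to0$ gives $M^*\ge m(0)$, a contradiction.
\end{proof}

\subsection{Integral identities and nonexistence}

We have $0<\Phi\le C\sigma^{-1/2}$ and $\Phi'<0$, and $\Phi=O(\sigma^{-3/2})$ at infinity. The classical expansion of the complete elliptic integrals gives
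\begin{equation}\label{exp}
\Phi(\sigma)=-\frac1{4\pi}\Phi_1(\sigma)\log\sigma+\Phi_2(\sigma),\qquad\Phi_1(0)=1,\quad\Phi_2(0)=\frac{\log8-2}{2\pi},
\end{equation}
with $\Phi_1,\Phi_2$ analytic near $0$ (see \cite{Lamb,Fr}). Treating $r'\le2r$ and $r'>2r$ separately, we find
\begin{equation}\label{Kb}
K(x,x')\le Cr\Big(1+\log_+\frac r{|x-x'|}\Big).
\end{equation}
The symmetric kernel $N=-\sqrt{rr'}\,\sigma\Phi'(\sigma)$ is positive, and $N/\sqrt{rr'}\to1/(4\pi)$ as $\sigma\to0$. All double integrals below are taken with respect to $d\omega(x)\,d\omega(x')$.

\begin{lemma}\label{ident}
Let $\Psi$ be a ring, $\Omega$ a union of components of $A$, $\Omega'=A\setminus\Omega$ and $\kappa_\Omega=\omega(\Omega)$. For every $\bar x=(\bar r,\bar z)\in\R^2$,
\begin{multline}\label{master}
\bar r\iint_{\Omega\times A}\frac Nr+\iint_{\Omega\times\Omega'}N\,\frac{|x-\bar x|^2-|x'-\bar x|^2}{|x-x'|^2}
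+\int_\Omega(r-\bar r)\Big(\W r-\frac\psi{2r}\Big)d\omega\\
=\lambda\int_\Omega(3r-\bar r)F(\Psi)\,dx .
\end{multline}
Moreover, let $\Gamma(s)=\omega(\Omega\cap\{\Psi>s\})$ and $S(s)=|\Omega\cap\{\Psi>s\}|$. Then
\[
D(s)=\Gamma(s)^2-8\pi\lambda\int_s^\infty fS
\]
is nonincreasing and nonnegative on $[0,\infty)$. In particular,
\begin{equation}\label{iso}
\lambda\int_\Omega F(\Psi)\,dx\le\frac{\kappa_\Omega^2}{8\pi}.
\end{equation}
\end{lemma}

\begin{proof}
Since $F(\Psi)$ vanishes on $\partial\Omega$, integration by parts gives
\[
\int_\Omega(x-\bar x)\cdot\nabla\Psi\,d\omega=-\lambda\int_\Omega(3r-\bar r)F(\Psi)\,dx .
\]
On the left we insert \eqref{ring} and the formula
\[
(x-\bar x)\cdot\nabla_xK=\frac{r-\bar r}{2r}K-N\Big(\frac{\bar r}r+\frac{|x-\bar x|^2-|x'-\bar x|^2}{|x-x'|^2}\Big).
\]
The last term is antisymmetric, so its integral over $\Omega\times\Omega$ vanishes. This proves \eqref{master}.

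In $A$ the function $\Psi$ is $C^2$, and $\nabla\Psi\ne0$ a.e.\ because $\mathcal L\Psi>0$. By Sard's theorem, the divergence theorem and the coarea formula, $\Gamma$ and $S$ are absolutely continuous and, for a.e.\ $s>0$,
\[
\Gamma(s)=\oint\frac{|\nabla\Psi|}r,\qquad-\Gamma'(s)=\lambda f(s)\oint\frac r{|\nabla\Psi|},
\]
the integrals being over $\Omega\cap\{\Psi=s\}$. The Cauchy--Schwarz and isoperimetric inequalities give
\begin{equation}\label{diso}
-\Gamma\Gamma'\ge4\pi\lambda fS .
\end{equation}
So $D$ is nonincreasing. It vanishes for large $s$, and $D(0)\ge0$ is \eqref{iso}.
\end{proof}

For $\bar x=0$, identity \eqref{master} can be written as
\begin{equation}\label{vir}
\frac34\W\int_\Omega r^2d\omega-\frac12\mu\kappa_\Omega+\iint_{\Omega\times\Omega'}N\,\frac{|x|^2-|x'|^2}{|x-x'|^2}=J_\Omega,
\end{equation}
where $J_\Omega=\frac12\int_\Omega\Psi\,d\omega+3\lambda\int_\Omega rF(\Psi)\,dx$. With $\Omega=A$ and $\bar x=0$ it also gives $\int\psi\,d\omega\le2\W\int r^2d\omega$.

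Now consider $(\kappa,W)$-rings with $\lambda\to\infty$, $\diam A=O(\lambda^{-1/2})$ and $c\le r\le C$ on $A$. Take $\Omega=A$ and $\bar x\in A$ in \eqref{master}. The third term is $O(\lambda^{-1/2}\log\lambda)$ by the last inequality, and we obtain
\begin{equation}\label{poh}
\lambda\int F(\Psi)\,dx=\frac{\kappa^2}{8\pi}+o(1).
\end{equation}

\begin{lemma}\label{nec}
Suppose that a sequence of $(\kappa,W)$-rings with $\lambda\to\infty$ satisfies {\rm(i)} and {\rm(ii)}. Then $\int\Psi\,d\omega\le C$ along the sequence, and $m_*\le M^*$.
\end{lemma}

\begin{proof}
Take $x_0=(r_0,z_0)\in\partial A$ and write $r_0=r_*(1+\tau)$, so that $\tau\to0$. By (ii) and \eqref{exp},
\[
\mu+\frac\W2r_0^2=\psi(x_0)\ge\frac{\kappa r_0}{4\pi}\log\lambda-C .
\]
Now $\mu=\frac38m_*\log\lambda+O(1)$, $\W r_*^2=\frac14m_*\log\lambda$ and $\kappa r_*=2\pi m_*$. So the inequality reads $(\tau^2-2\tau)\log\lambda\ge-C$, and $\tau\le C/\log\lambda$. Then \eqref{vir} gives
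\[
\int\Psi\,d\omega\le2J_A=\tfrac38\kappa m_*(2\tau+\tau^2)\log\lambda+O(1)\le C .
\]

With $\Omega=A$, put $m_\lambda=r_0\Gamma/(2\pi)$ and $v_\lambda=\lambda r_0^2S/\pi$. These functions are nonincreasing and uniformly bounded, $m_\lambda(0)\to m_*$, and $\int_0^\infty m_\lambda\le C$. By \eqref{poh}, $0\le D(s)\le D(0)\to0$. Hence
\[
m_\lambda(s)^2=m_*^2-2\int_0^sfv_\lambda+o(1).
\]
By Helly's theorem a subsequence of $(v_\lambda,m_\lambda)$ converges pointwise to some $(v,m)$, with $m^2=m_*^2-2\int_0^sfv$. Since $m$ is integrable, $m(\infty)=0$.

As $r/r_0\to1$ on $A$, the definitions of $\Gamma$ and $S$ give, for $0<s<s'$,
\[
\tfrac12\min_{[s,s']}f\cdot\big(v(s)-v(s')\big)\le m(s)-m(s')\le\tfrac12\max_{[s,s']}f\cdot\big(v(s)-v(s')\big).
\]
Thus $v$ is continuous on $(0,\infty)$, and $v'=2m'/f=-2v/m$ wherever $m>0$. Let $a=\sup\{s\mid m(s)>0\}$. If $a<\infty$, then $v=0$ on $(a,\infty)$, so $v(a)=0$. If $a=\infty$, then $v'\le-2v/m_*$, so $v(\infty)=0$. In both cases $(v,m)$ is a profile of height $a$ with $m(0)=m_*$. Lemmas \ref{radial} and \ref{singular} finish the proof.
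\end{proof}

\subsection{Construction of the rings}

Fix a compact interval $I'\subset(0,\infty)$ and a disc $B=B_L$ with $L\ge2+\max_{I'}R$. Let $\alpha\in(0,1/2)$ be a H\"older exponent of $f$ on a neighbourhood of $I'$. Put $q=2+2\alpha$, so that $(1-2\alpha)q<2$, and let $X=W^{1,q}(B)$.

Given a centre $x_0=(r_0,z_0)\in\Pi$, we rescale by
\begin{equation}\label{scale}
\ep=\lambda^{-1/2}r_0^{-2},\qquad u(y)=\Psi(x_0+r_0\ep y),\qquad b(y)=1+\ep y_1 .
\end{equation}
Then $d\omega=r_0^{-1}bf(u)\,dy$. If $\{u>0\}\subset B$, equation \eqref{ring} becomes
\begin{equation}\label{eq}
u=\Lambda_\ep\int f(u)+G_\ep f(u)-\frac12\W r_0^2b^2-\mu,\qquad\Lambda_\ep=\frac1{2\pi}\Big(\log\frac8\ep-2\Big).
\end{equation}
By \eqref{exp}, the kernel of $G_\ep$ on $B\times B$ is
\[
b^{1/2}b'^{3/2}\Phi\Big(\frac{\ep^2|y-y'|^2}{bb'}\Big)-\Lambda_\ep=\frac1{2\pi}\log\frac1{|y-y'|}+k_1\log|y-y'|+k_2 ,
\]
where $b'=b(y')$. The functions $k_i(y,y')$ and $\ep\partial_\ep k_i$ are $O(\hat\ep)$ in every $C^j$ norm, with $\hat\ep:=\ep\log(1/\ep)$.

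Let $G_0$ be the logarithmic potential. On sources supported in $B_{L-1/2}$ it maps $W^{-1,q}$ to $X$ and $L^q$ to $W^{2,q}(B)$, and it obeys interior Schauder estimates. Cutting off $k_1$ and expanding it in a Fourier series, we see that $G_\ep-G_0$ and $\ep\partial_\ep G_\ep$ have the same properties, with norms $O(\hat\ep)$.

To eliminate the constants in \eqref{eq}, define
\[
\ell_j(u)=\frac4\pi\int_{B_1}y_ju\,dy,\qquad P_\ep u=u-u(0)-\ell_1(u)\Big(y_1+\frac\ep2y_1^2\Big)-\ell_2(u)y_2 .
\]
The projection $P_\ep$ annihilates $1$ and $b^2$. So a solution of \eqref{eq} with $u(0)=a$ and $\ell_1(u)=\ell_2(u)=0$ satisfies
\begin{equation}\label{fix}
u=T(u):=a+P_\ep G_\ep f(u).
\end{equation}
For $\ep=0$ this equation is solved by $U_a$.

Fix $a_0\in I'$ and write $U=U_{a_0}$. Choose $\rho_0$ so small that, on $\overline B_{2\rho_0}$, $D^2U$ is negative definite and $U$ takes values in an open interval on which $f$ is $C^\alpha$. Let $Y=W^{2,q}(B)\cap C^2(\overline B_{\rho_0})$. The product of an element of $X$ and an element of $W^{-1,q}(B)$ belongs to $W^{-1,q}(B)$, because $q>2$.

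\begin{lemma}\label{lin}
There are a closed ball $\mathcal B\subset Y$ centred at $U$ and a bounded continuous map $u\mapsto V_u$ from $\mathcal B$ to $W^{-1,q}(B)$, with $V_u$ supported in $\{u\ge0\}$, such that
\begin{equation}\label{mv}
f(u_1)-f(u_0)=\int_0^1V_{u_0+\tau(u_1-u_0)}\,(u_1-u_0)\,d\tau\qquad(u_0,u_1\in\mathcal B).
\end{equation}
\end{lemma}

\begin{proof}
If $\mathcal B$ is small, each $u\in\mathcal B$ has exactly one critical point $y_u$. It is close to $0$, and $|\nabla u|\ge c|y-y_u|$ in $B$. Put
\[
Z=\frac{\nabla u}{|\nabla u|^2},\qquad g=f(u)-f(u(y_u)),\qquad V_u=\dv(gZ)-g\dv Z .
\]
Then $V_u=0$ where $u<0$. Since $|g|\le C|y-y_u|^{2\alpha}$, we have
\[
|gZ|\le C|y-y_u|^{2\alpha-1},\qquad|g\dv Z|\le C|D^2u|\,|y-y_u|^{2\alpha-2}.
\]
By the choice of $q$, these two functions are bounded in $L^{q+\delta}$ and in $L^{2q/(q+2)+\delta}$ respectively, for some $\delta>0$. They depend continuously on $u$ for convergence in measure, because $|\{u=0\}|=0$. As $L^{2q/(q+2)}\subset W^{-1,q}$, Vitali's theorem gives the continuity of $V_u$.

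If $f$ is smooth, then $Z\cdot\nabla g=f'(u)$, so $V_u=f'(u)$ and \eqref{mv} is clear. In general we mollify $f$. The bounds above are uniform under mollification, and \eqref{mv} passes to the limit.
\end{proof}

\begin{lemma}\label{nondeg}
The operator $P_0G_0V_U$ is compact on $X$, and $\mathsf L=\Id-P_0G_0V_U$ is invertible.
\end{lemma}

\begin{proof}
Compactness follows on approximating $V_U$ by smooth functions in $W^{-1,q}$. It remains to show that $\mathsf L\phi=0$ implies $\phi=0$.

Such a $\phi$ is $G_0(V_U\phi)$ plus an affine function, and this extends it to $\R^2$. It satisfies $-\Delta\phi=V_U\phi$ and $\phi(0)=\ell_j(\phi)=0$. Let $\phi_k(\rho)$ be its angular Fourier coefficients. By Morrey's inequality $|\phi_k|\le C\rho^\gamma$ near $0$, with $\gamma=1-2/q$. Test the equation with $\chi(\rho)U'(\rho)e^{-ik\theta}$, where $\chi\in C_c^\infty(0,\infty)$. Since $Z=\mathbf e_\rho/U'$ and $f(U)=-(\rho U')'/\rho$, we get
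\[
\int\Big(\rho\phi_k'(\chi U')'+\frac{k^2}\rho\phi_k\chi U'\Big)d\rho=\int\frac{(\rho U')'}\rho(\rho\phi_k\chi)'\,d\rho .
\]
Expand both sides and discard the total derivative $(U'\phi_k\chi)'$. For $\xi=\phi_k/U'$ and $h=\rho U'^2\xi'=\rho(U'\phi_k'-U''\phi_k)$ this gives
\begin{equation}\label{mode}
h'=(k^2-1)\,U'^2\xi/\rho .
\end{equation}
The right side is $O(\rho^\gamma)$, so $h(0^+)$ exists. It is zero, since otherwise $|\phi_k'|$ would be of order $\rho^{-2}$ and $\phi_k$ would be unbounded. Thus $h=O(\rho^{1+\gamma})$ and $\xi=O(\rho^{\gamma-1})$.

If $|k|\ge2$, then $\phi_k$ is a multiple of $\rho^{-|k|}$ for large $\rho$. So $h\bar\xi$ tends to zero at $0$ and at $\infty$. Multiplying \eqref{mode} by $\bar\xi$ and integrating, we find $\xi=0$.

If $|k|=1$, then $h=0$, so $\phi_k$ is a multiple of $U'$. Since $U'<0$ and $\ell_j(\phi)=0$, it vanishes.

If $k=0$, put $\eta=h/\rho^2$. In the variable $t=\log\rho$,
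\[
\dot\xi=(\rho/U')^2\eta,\qquad\dot\eta=-(U'/\rho)^2\xi-2\eta .
\]
Here $U'/\rho\to-f(a_0)/2$ as $t\to-\infty$, and $\xi,\eta=O(e^{-(1-\gamma)t})$. Lemma \ref{perron} gives $\xi=0$.
\end{proof}

Call a function of $(a,\ep)\in I'\times[0,\ep_0)$, with values in a Banach space, \emph{regular} if it and its $a$-derivative are continuous, it is $C^1$ for $\ep>0$, and its $\ep$-derivative is $O(\log(1/\ep))$. It then differs from its value at $\ep=0$ by $O(\hat\ep)$.

\begin{lemma}\label{family}
There are $\ep_0,\delta>0$ such that, for $a\in I'$ and $0\le\ep<\ep_0$, equation \eqref{fix} has exactly one solution $u_{a,\ep}$ with $\|u_{a,\ep}-U_a\|_X\le\delta$. It is even in $y_2$ and depends continuously on $(a,\ep)$ in $C^1(\overline B)$, and $u_{a,0}=U_a$. The maps $u_{a,\ep}\in X$ and $f(u_{a,\ep})\in W^{-1,q}(B)$ are regular. In particular $M\in C^1$.
\end{lemma}

\begin{proof}
By compactness it suffices to work near $(a_0,0)$, since the local solutions fit together by uniqueness. Consider $T$ on a small $X$-neighbourhood of $U$. If $u_n\to u$ in $X$ and $|\{u=0\}|=0$, then $f(u_n)\to f(u)$ in $L^q(B)$ and in a H\"older norm on $B_{2\rho_0}$. Hence $T$, as a map into $Y$, is continuous at every such $u$, jointly with $(a,\ep)$.

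The operator $\mathsf L^{-1}$ need not preserve $Y$, so we smooth it. As $\mathsf L^{-1}-\Id$ is compact on $X$, composing it with an extension operator and a mollifier gives a bounded $\mathsf C:X\to Y$ with $\|\Id-(\Id+\mathsf C)\mathsf L\|_{X\to X}\le1/4$. Then $\Id+\mathsf C$ is invertible on $X$. The map
\[
\widetilde T(u)=T(u)-\mathsf C(u-T(u))=u-(\Id+\mathsf C)(u-T(u))
\]
therefore has the same fixed points as $T$, and it has the same continuity property. By Lemma \ref{lin}, if $\mathcal B$ and $\ep$ are small enough,
\[
\|\widetilde T(u_1)-\widetilde T(u_0)\|_X\le\tfrac12\|u_1-u_0\|_X\qquad(u_0,u_1\in\mathcal B).
\]

Since $\widetilde T(U)=U$ at $(a_0,0)$, there is $\delta'>0$ such that $\widetilde T$ maps $\mathcal D=\{\|u-U\|_X\le\delta'\}$ into $\mathcal B$ for all $(a,\ep)$ near $(a_0,0)$. Restricting the parameters further, we have $\|\widetilde T(U)-U\|_X\le\delta'/2$. Then $\mathcal B\cap\mathcal D$ is invariant, and the iterates of $U$ converge in $X$. Their limit is $C^1$-close to $U$, so its zero set is a curve. It is therefore a fixed point. Every fixed point in $\mathcal D$ lies in $\mathcal B$, so there is only one.

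Uniqueness gives the evenness and $u_{a,0}=U_a$. The contraction estimate gives continuous dependence on $(a,\ep)$ in $X$, and hence in $Y$. Finally, subtract the equations \eqref{fix} for two values of the parameters and use Lemma \ref{lin}. We obtain differentiability, with
\[
\partial_au=(\Id-P_\ep G_\ep V_u)^{-1}1,\qquad\partial_\ep u=(\Id-P_\ep G_\ep V_u)^{-1}\,\partial_\ep(P_\ep G_\ep)f(u),
\]
and $\partial f(u)=V_u\,\partial u$ for both derivatives. Regularity follows.
\end{proof}

\begin{lemma}\label{reduce}
For large $\lambda$ there is $H_\lambda\in C^1(I')$ such that
\[
H_\lambda=M-m_*+O(1/\log\lambda),\qquad H_\lambda'\to M'\quad\text{uniformly on }I',
\]
with the following property. The $(\kappa,W)$-rings that have a centre with $z_0=0$ for which \eqref{scale} gives $u=u_{a,\ep}$ on $B$ and $\{u>0\}\subset B$ are parametrized by the zeros $a$ of $H_\lambda$, one ring for each zero. They satisfy $\max\Psi=a+o(1)$ and the conclusions of Theorem \ref{thm2}{\rm(a)}.
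\end{lemma}

\begin{proof}
Let $u=u_{a,\ep}$ with $\ep>0$, and let $\lambda^{-1/2}r_0^{-2}=\ep$. By evenness $\ell_2(G_\ep f(u))=0$, so $u$ solves \eqref{eq} in $B$ with uniquely determined $\W$ and $\mu$. The proof of \eqref{master} uses the equation only on the support of $\omega$. With $\Omega=A$ and $\bar x=0$ it gives
\[
\W r_0^2\int b^3f(u)=\frac12\int bf(u)\Big(\Lambda_\ep\int f(u)+G_\ep f(u)\Big)+3\int bF(u).
\]
Put $\mathcal M=\frac1{2\pi}\int bf(u)$. This identity, together with \eqref{eq} at $y=0$, yields
\begin{equation}\label{par}
\omega(\Pi)\,r_0=2\pi\mathcal M,\qquad\W r_0^2=\frac{\mathcal M}2\Big(\log\frac1\ep+\Theta\Big),\qquad\mu=\frac34\mathcal M\log\frac1\ep+O(1),
\end{equation}
where
\[
\Theta=2\pi\Lambda_\ep\frac{\int f(u)}{\int b^3f(u)}-\log\frac1\ep+\frac{\int bf(u)\,G_\ep f(u)+6\int bF(u)}{\mathcal M\int b^3f(u)} .
\]
By Lemma \ref{family}, and since $b^3-1$ carries a factor $\ep$, both $\mathcal M$ and $\Theta$ are regular. At $\ep=0$ we have
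\[
G_0f(U_a)=U_a-M\log R,\qquad\int f(U_a)U_a=2\pi M^2\mathcal E,\qquad\int F(U_a)=\pi M^2/2 .
\]
Hence
\begin{equation}\label{theta}
\mathcal M(a,0)=M(a),\qquad\Theta(a,0)=\log\frac8{R(a)}-\frac12+\mathcal E(a),
\end{equation}
and $\mathcal E\in C^1$.

For small $\ep$, \eqref{par} shows that $\W,\mu>0$. Let $\omega$ be the measure $r_0^{-1}bf(u)\,dy$ on $B$, and define $\Psi$ on $\Pi$ by the first two formulas in \eqref{ring}. It agrees with $u$ on $B$. It is negative on $\partial B$, on the axis and near infinity, hence outside $B$ by the maximum principle. So $\Psi$ is a ring.

Its circulation is $\kappa$ exactly when $r_0=2\pi\mathcal M/\kappa$, that is, when
\[
\ep\,\mathcal M(a,\ep)^2=\frac{\kappa^2}{4\pi^2\sqrt\lambda}.
\]
After decreasing $\ep_0$, the left side is strictly increasing in $\ep$. So for large $\lambda$ there is a unique solution $\ep=\ep_\lambda(a)$. It is comparable to $\lambda^{-1/2}$, and $\partial_a\log\ep_\lambda=O(1)$. Since $2\log(1/\ep)=\log\lambda+4\log r_0$, the condition $\W=\frac W2\log\lambda$ becomes
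\begin{equation}\label{H}
H_\lambda(a):=\Big[\mathcal M-m_*-\frac{m_*}{\log\lambda}\Big(4\log\frac{2\pi\mathcal M}\kappa+2\Theta\Big)\Big]_{\ep=\ep_\lambda(a)}=0 .
\end{equation}
The estimates for $H_\lambda$ follow from the regularity of $\mathcal M$ and $\Theta$.

At a zero of $H_\lambda$ we have $\mathcal M=m_*+O(1/\log\lambda)$. Thus $r_0=r_*+O(1/\log\lambda)$, and \eqref{par} gives (i). The function $u$ is $C^1$-close to $U_a$, and $\|u-U_a\|_\infty=O(\hat\ep)$. So $\partial A$ is a $C^1$ curve, (ii) holds, $\max\Psi=a+O(\hat\ep)$ and $d=r_0\ep R(a)(1+O(\hat\ep))$. Now \eqref{KH} follows from \eqref{par} and \eqref{theta}. Replacing $x_0$ by another point of $A$, and $a$ by $\max\Psi$, changes its right side by $O(\hat\ep)$.
\end{proof}

\subsection{Limiting behavior and proofs of the theorems}

We now show that the rings just constructed are the only ones. The first lemma is a version of the symmetry results in \cite{Li,CL}.

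\begin{lemma}\label{entire}
Let $u\in W^{2,q}_{\rm loc}(\R^2)$ solve $-\Delta u=f(u)$, with $\max u=u(0)=a>0$ and $\int f(u)<\infty$. Then $u=U_a$.
\end{lemma}

\begin{proof}
Put $h(y)=\frac1{2\pi}\int\log\frac{1+|y'|}{|y-y'|}\,f(u(y'))\,dy'$. Since $f(u)\in L^1\cap L^\infty$, we have $h(y)/\log|y|\to-\frac1{2\pi}\int f(u)<0$ at infinity. The harmonic function $u-h$ is at most $C\log(2+|y|)$, so it is constant. Hence $\{u>0\}$ is bounded, and $u-G_0f(u)$ is constant. By symmetrizing the double integral,
\[
2\int F(u)=-\int f(u)\,y\cdot\nabla u=\frac1{4\pi}\Big(\int f(u)\Big)^2 .
\]
This is equality in the planar version of \eqref{iso}, which has the same proof. So for a.e.\ $s\in(0,a)$ the set $\{u>s\}$ is a disc, on whose boundary $|\nabla u|$ is constant.

Taking increasing unions, we see that $\{u>s\}$ is a disc $B_{\rho(s)}(y(s))$ for every $s\in[0,a)$. The radius is locally absolutely continuous, and so is the centre, since $|y(s)-y(s')|\le|\rho(s)-\rho(s')|$. Differentiating $u(y(s)+\rho(s)\mathbf n)=s$ shows that $y'(s)\cdot\mathbf n$ does not depend on the unit vector $\mathbf n$. Hence $y'=0$ a.e. The discs are concentric and shrink to the origin, so $u$ is radial, and Lemma \ref{radial} applies.
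\end{proof}

\begin{lemma}\label{compact}
Consider a sequence of $(\kappa,W)$-rings with $\lambda\to\infty$ and $\max\Psi\to a\in(0,\infty)$. Rescale by \eqref{scale}, with $x_0$ a maximum point. Then $c\le r_0\le C$, $u\to U_a$ in $C^1_{\rm loc}(\R^2)$, and eventually $\{u>0\}\subset B_{R(a)+1}$.
\end{lemma}

\begin{proof}
\emph{Step 1: blow-up at the maximum.} The density of $\omega$ is at most $C\lambda r$. Split the integral of \eqref{Kb} at the distances $r(2+\lambda r^3)^{-1/2}$ and $\delta$ from $x$. This gives, for every $\delta>0$,
\begin{equation}\label{psib}
\psi(x)\le Cr\Big(1+\log_+\frac r\delta+\omega(B_\delta(x))\log(2+\lambda r^3)\Big).
\end{equation}
In particular $\psi\le Cr\log(2+\lambda r^3)$. On $A$ we have $\psi\ge\frac W4r^2\log\lambda$, so $r\le C$ and $\psi\le Cr\log\lambda$ there. From $\max\Psi\le\psi(x_0)$ we get $r_0\ge c/\log\lambda$, and so $\ep\to0$.

The rescaled function solves $-\dv(b^{-1}\nabla u)=bf(u)$, and the right side is locally uniformly bounded. Harnack's inequality for $u(0)-u\ge0$ and interior estimates give a subsequence converging in $C^1_{\rm loc}$ and weakly in $W^{2,q}_{\rm loc}$. The limit $\tilde u$ solves $-\Delta\tilde u=f(\tilde u)$; this holds also on $\{\tilde u=0\}$, where both sides vanish a.e. By Fatou's lemma $\int f(\tilde u)\le\liminf\kappa r_0$. Lemma \ref{entire} gives $\tilde u=U_a$.

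It follows that the whole sequence converges and that $r_0\ge c$. The part $A_1$ of $A$ on which $|y|<R(a)+1$ is a union of components, and $\omega(A_1)\ge c$.

\emph{Step 2: covering the core.} By \eqref{iso}, $0\le J_\Omega\le C\kappa_\Omega$ for every union $\Omega$ of components. Since $\int r^2d\omega\ge c$, identity \eqref{vir} with $\Omega=A$ gives $\mu\ge c\log\lambda$. Hence $\psi\ge c\log\lambda$ on $A$, and therefore $r\ge c$ on $A$.

Take $\delta=\lambda^{-\theta}$ in \eqref{psib}, with $\theta>0$ small and fixed. We find that $\omega(B_\delta(x))\ge c$ for all $x\in A$. A maximal disjoint family of such discs has a bounded number of members. So $A$ is covered by a bounded number of discs of radius $2\delta$.

\emph{Step 3: $\diam A\le C\delta$.} Differentiating \eqref{master} in $\bar z$ gives
\[
\iint_{\Omega\times\Omega'}N\,\frac{z-z'}{|x-x'|^2}=0 .
\]
So a line $z=\mathrm{const}$ that misses $A$ cannot have points of $A$ on both sides. The projection of $A$ on the $z$-axis is thus an interval, and by Step 2 we may translate so that $|z|\le C\delta$ on $A$.

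Suppose that the projection on the $r$-axis has a gap of length at least $\delta$. Let $\Omega$ and $\Omega'$ be the parts of $A$ to its right and to its left. On $\Omega\times\Omega'$ we have $N\ge c$, and each of $|x-x'|$, $|x|^2-|x'|^2$ and $r^2-r'^2$ is comparable to $r-r'$. Divide \eqref{vir} by $\kappa_\Omega$ and subtract the corresponding identity for $\Omega'$. The flux constant cancels, and
\[
\frac1{\kappa_\Omega\kappa_{\Omega'}}\iint_{\Omega\times\Omega'}\Big(\frac34\W(r^2-r'^2)+\kappa N\frac{|x|^2-|x'|^2}{|x-x'|^2}\Big)
=\frac{J_\Omega}{\kappa_\Omega}-\frac{J_{\Omega'}}{\kappa_{\Omega'}}\le C .
\]
The integrand is at least $c\W(r-r')+c/(r-r')\ge c\sqrt\W$, which is impossible for large $\lambda$. So there is no such gap, and Step 2 gives $\diam A\le C\delta$.

\emph{Step 4: $A=A_1$.} Suppose that $\Omega=A\setminus A_1$ is nonempty, and apply \eqref{master} with $\bar x=x_0$. The first term is $(r_0/4\pi+o(1))\kappa\kappa_\Omega$. The second is nonnegative, because $|x-x_0|\ge|x'-x_0|$ on $\Omega\times A_1$. The third is $O(\delta\log\lambda)\kappa_\Omega$. By \eqref{iso} the right side is at most $(r_0/4\pi+o(1))\kappa_\Omega^2$. Dividing by $\kappa_\Omega$, we obtain $\kappa\le\kappa_\Omega+o(1)$. This contradicts $\omega(A_1)\ge c$.
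\end{proof}

Two more lemmas are needed for Corollary \ref{cor2}.

\begin{lemma}\label{window}
Consider $(\kappa,W)$-rings with $\lambda\to\infty$, $\diam A=O(\lambda^{-1/2})$ and $c\le r\le C$ on $A$. Suppose either that $(\mathrm f_3)$ holds, or that {\rm(i)} and {\rm(ii)} hold and $f(s)\le Ce^{Cs}$. Then $c\le\max\Psi\le C$.
\end{lemma}

\begin{proof}
By \eqref{poh}, $F(\max\Psi)\ge c$. Rescale about a point of $A$, so that $\{u>0\}$ lies in a fixed disc. By the global $L^\infty$ estimate for $-\dv(b^{-1}\nabla u)=bf(u)$ on $\{u>0\}$, it suffices to bound $f(u)$ in $L^2$.

In the first case, \eqref{diso} and $-\Gamma'\le-C\lambda fS'$ give $-S'\ge cS$. So $|\{u>s\}|\le Ce^{-cs}$, and the bound follows from $(\mathrm f_3)$. In the second case $\int|\nabla u_+|^2\le C\int\Psi\,d\omega\le C$ by Lemma \ref{nec}, and the bound follows from Trudinger's inequality.
\end{proof}

\begin{lemma}\label{logc}
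If $\log f$ is concave on $(0,\infty)$, then $M'>0$.
\end{lemma}

\begin{proof}
Let $(v,m)$ be the profile of height $a$. By Lemma \ref{family}, $\phi=\partial_aU_a$ is continuous and $\phi(0)=1$. Differentiating $U_a(\sqrt v)=s$ and \eqref{prof} in $a$, we find that $\xi=\partial_a\log v$ and $\eta=m\,\partial_am$ satisfy
\[
\xi=\frac{2\phi(\sqrt v)}m,\qquad\xi'=\frac{2\eta}{m^3},\qquad\eta(s)=\int_s^afv\xi .
\]
It follows that $(2\eta/m-fv\xi)'=-f'v\xi$. By \eqref{top}, both $2\eta/m$ and $fv\xi$ tend to $4$ as $s\to a$. With the nonincreasing function $g=(\log f)'$ we therefore have
\begin{equation}\label{wr}
\frac{2\eta}m-fv\xi=\int_s^afv\xi g\qquad(0<s<a).
\end{equation}

Near $a$ we have $\eta>0$. Suppose that $\eta$ has a largest zero $s_2\in[0,a)$. On $(s_2,a)$ the function $\xi$ is strictly increasing, and $\int_{s_2}^afv\xi=0$. So $\xi$ changes sign at some $s_1\in(s_2,a)$, and $\xi(s_2)<0$. Letting $s\downarrow s_2$ in \eqref{wr} gives
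\[
0\le-f(s_2^+)\,v(s_2)\,\xi(s_2)=\int_{s_2}^afv\xi\,\big(g-g(s_1)\big)\le0 .
\]
The first inequality is strict unless $s_2=0$ and $f(0^+)=0$. In that case $g(0^+)=+\infty$, and the last inequality is strict. This contradiction shows that $MM'=\eta(0)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Part (b) is contained in Lemma \ref{nec}. For (a), Lemma \ref{radial} provides $a_1<a_2$ with $M(a_1)<m_*<M(a_2)$. Take $I'=[a_1,a_2]$. For large $\lambda$ the function $H_\lambda$ changes sign on $I'$, and Lemma \ref{reduce} gives the ring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Choose $I'$ containing $I$ in its interior. We claim that for large $\lambda$ every element of $\mathcal S_\lambda$ is one of the rings of Lemma \ref{reduce}. Otherwise there is a sequence of exceptions with $\max\Psi\to a\in I$, and Lemma \ref{compact} applies to it.

Move the centre from the maximum point $x_0$ to $x_0+r_0\ep\tau$, with $\tau\in\R^2$ small. The new values of $\ell_j(u)$ converge, uniformly in $\tau$, to
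\[
\ell_j\big(U_a(\tau+\cdot)\big)=-k\tau_j+o(|\tau|),\qquad k=-\ell_1(\partial_1U_a)>0 .
\]
By Brouwer degree we can choose $\tau\to0$ so that $\ell_1(u)=\ell_2(u)=0$. The rescaled function then solves \eqref{fix} with $u(0)$ in place of $a$, and it tends to $U_a$ in $X$. By Lemma \ref{family} it equals $u_{u(0),\ep}$. This proves the claim, and with it (a).

For (b), take $I'$ so close to $I$ that it contains no further root of $M=m_*$. Since $H_\lambda\to M-m_*$ in $C^1(I')$, for large $\lambda$ the function $H_\lambda$ has exactly one zero near each root, and no other zeros. The maxima of the corresponding rings converge to these roots. So the rings belong to $\mathcal S_\lambda$ and are distinct.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
If $M^*<\infty$, then \eqref{Mb} with $a=s+M^*$ gives $F(s+M^*)\ge2F(s)$ for all $s>0$. So $F$ grows at least exponentially. If $f$ is nondecreasing, choose $s$ with $F(s)=F(a)/2$. Then \eqref{Mb} gives $M(a)\ge a-s\ge F(a)/(2f(a))$. The upper bound is also in \eqref{Mb}, and the last assertion follows from Theorem \ref{thm1}.
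\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
A log-concave $f$ is locally Lipschitz and monotone near $0$, and $f(s)\le Ce^{Cs}$. In particular it satisfies (f). By Lemma \ref{window}, the amplitudes of the families in question stay in a compact interval $I\subset(0,\infty)$. By Theorem \ref{thm2}(a), the equation $M(a)=m_*$ then has a root. Since $M'>0$ by Lemma \ref{logc}, the root is unique and $m_*<M^*$. Enlarging $I$, we obtain uniqueness from Theorem \ref{thm2}(b). Existence is Theorem \ref{thm1}(a).
\end{proof}

\begin{remark}\label{examples}
Let $f(s)=s$ on $[0,1]$ and $f(s)=e^{k(s-1)}$ for $s\ge1$. The number $M(1)$ does not depend on $k$, and we take $k>4/M(1)$. Where $U_a\ge1$ we have
\[
U_a(\rho)=a-\frac2k\log\Big(1+\frac k8e^{k(a-1)}\rho^2\Big).
\]
So $m(1)\to4/k$ and $v(1)\to0$ as $a\to\infty$. Since $v\le v(1)e^{2/m(1)}$ on $[0,1]$, it follows that $M(a)\to4/k<M(1)$.

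In particular $M^*$ is attained at some $a$. If $m_*=M^*$ and $\kappa$ is large, then \eqref{H} shows that $H_\lambda(a)>0$ for large $\lambda$, and rings satisfying (i) and (ii) exist. For $f=e^s$ there are none when $m_*=M^*$, by Corollary \ref{cor2}.

Finally, choose $a_1>1$ with $M(a_1)<M(1)$, and redefine $f(s)=f(a_1)s/a_1$ for $s\ge a_1$. This does not change $M$ on $(0,a_1]$. The new function satisfies $(\mathrm f_1)$--$(\mathrm f_3)$, so $M^*=\infty$. If $M(a_1)<m_*<M(1)$, then for large $\lambda$ the function $H_\lambda$ has a zero in each of $(0,1)$, $(1,a_1)$ and $(a_1,\infty)$. There are then at least three distinct families satisfying (i) and (ii).
\end{remark}

\end{document}
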